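\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\dec}{\mathrm{dec}}
\DeclareMathOperator{\HH}{H}
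\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[A trace argument for the HNP in $A_n$ and $S_n$ extensions]{A trace argument for the Hasse norm principle in $A_n$ and $S_n$ extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be a subextension of a Galois extension of number fields with group $A_n$ or $S_n$. Macedo and Newton expressed the knot group of $K/k$, and the unramified Brauer group of its norm one torus, in terms of the first obstruction to the Hasse norm principle and its unramified cover. We give a short proof of their theorem, based on the fact that the matrix of a permutation with a fixed point has non-zero trace. The argument also yields formulae for $A_6$ and $A_7$, which their theorem excludes.
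\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

An extension of number fields $K/k$ satisfies the \emph{Hasse norm principle} (HNP) if every element of $k^*$ that is the norm of an id\`ele of $K$ is the norm of an element of $K^*$. The failure of this principle is measured by the \emph{knot group}
\[\fK(K/k)=(k^*\cap N_{K/k}\bbA_K^*)/N_{K/k}K^*.\]
This group is known to vanish for, among others:
\begin{enumerate}[label=(\Roman*)]
\item cyclic extensions \cite{Hasse};
\item extensions of prime degree \cite{Bartels};
\item extensions of degree $n$ whose normal closure has group $S_n$ \cite{VK}, or $A_n$ with $n\geq5$ \cite{Macedo}.
\end{enumerate}
This paper concerns a theorem of Macedo and Newton \cite{MN} which describes the knot group of an arbitrary subextension of an $A_n$ or $S_n$ extension.

In geometric terms, $\fK(K/k)$ is the Tate--Shafarevich group $\Sha(T)$ of the norm one torus $T=R^1_{K/k}\bbG_m$. If $X$ is a smooth compactification of $T$ and $A(T)$ is the defect of weak approximation, then Voskresenski\u{\i} \cite{Vosk} gives an exact sequence
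\[0\to A(T)\to \HH^1(k,\Pic\overline X)^\sim\to\Sha(T)\to0,\]
where $\sim$ denotes the $\Q/\Z$-dual. One therefore wants to know both $\fK(K/k)$ and $\HH^1(k,\Pic\overline X)$.

\medskip
\noindent\textbf{Set-up.} We fix a tower of number fields $L/K/k$ with $L/k$ Galois, and put $G=\Gal(L/k)$ and $H=\Gal(L/K)$. Alongside $T$ and $X$, we consider $T_0=R^1_{L/k}\bbG_m$ and a smooth compactification $X_0$ of it. The norm $N_{L/K}\colon T_0\to T$ induces maps
\[\kappa_{L/K}\colon\fK(L/k)\to\fK(K/k)\qquad\text{and}\qquad f_{L/K}\colon\HH^1(k,\Pic\overline{X_0})^\sim\to\HH^1(k,\Pic\overline X)^\sim,\]
the first of which is given by the identity on representatives in $k^*$. Their cokernels
\[\fF(L/K/k)=\Coker\kappa_{L/K}\qquad\text{and}\qquad\fF_{nr}(L/K/k)=\Coker f_{L/K}\]
are the \emph{first obstruction to the HNP}, due to Drakokhrust and Platonov \cite{DP}, and its \emph{unramified cover}, introduced in \cite{MN}.

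\medskip
Our purpose is to give a simpler proof of the following result, which is \cite[Theorem~1.3]{MN}.

\begin{theorem}[Macedo and Newton]\label{thm:main}
Let $G\cong A_n$ or $S_n$, where $n\geq4$ and $G\not\cong A_6,A_7$.
\begin{enumerate}[label=(\roman*)]
\item\label{main:even} If $|H|$ is even, then
\[\fK(K/k)=\fF(L/K/k)\qquad\text{and}\qquad\HH^1(k,\Pic\overline X)^\sim=\fF_{nr}(L/K/k).\]
\item\label{main:odd} If $|H|$ is odd, then
\[\fK(K/k)=\fF(L/K/k)\times\fK(L/k)\qquad\text{and}\qquad\HH^1(k,\Pic\overline X)^\sim=\fF_{nr}(L/K/k)\times\Z/2.\]
\end{enumerate}
\end{theorem}

The difficulty lies in \ref{main:even}. The proof in \cite{MN} computes $\HH^1(k,\Pic\overline X)^\sim$ inside a generalized representation group of $G$, using a theorem of Drakokhrust \cite{Drak}. It computes $\fF_{nr}(L/K/k)$ separately inside $G$, using results of \cite{DP} on focal subgroups. The two answers are then matched by an inductive calculation with Schur's generators and relations. Part \ref{main:odd} is obtained one prime at a time, with the help of an isogeny of tori. The method of Drakokhrust and Platonov is also used in later work on other Galois groups, such as \cite{HKY}, and Oki \cite{Oki2} has recast Drakokhrust's theory in purely group-theoretic terms.

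Our proof computes neither group. Both $\kappa_{L/K}$ and $f_{L/K}$ are dual to restrictions of a single connecting map
\[\delta\colon\HH^2(G,\widehat T)\to\HH^3(G,\Z)=\HH^2(G,\bbC^*).\]
A class $\alpha\in\HH^2(G,\widehat T)$ gives a projective representation $g\mapsto M_g$ of $G$ by monomial matrices indexed by $G/H$, and $\delta(\alpha)$ is its multiplier. If $h\in H$ is an involution and $\alpha$ vanishes on $\langle h\rangle$, then $M_h$ has non-zero trace, because $h$ fixes a point of $G/H$. A non-trivial multiplier would make $M_h$ conjugate to $-M_h$. Hence $\delta(\alpha)=0$, which gives \ref{main:even}. For \ref{main:odd}, the projection $\Z[G]\to\Z[G/H]$ provides a section of $\delta$.

Beyond basic group cohomology, we use only the descriptions of $\Sha(T)$ and $\HH^1(k,\Pic\overline X)$ in terms of characters (Theorem~\ref{thm:duality}) and Schur's results on the multipliers of $A_n$ and $S_n$ (Theorem~\ref{thm:schur}). The proof in \cite{MN} also uses all of these. The order of the multiplier is the content of Theorem~\ref{thm:main} when $H=1$, so any proof must supply it.

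Several of our ingredients have appeared before. The map $\delta$ occurs in the proof of \cite[Theorem~4.11]{MN}, where its kernel is studied. The commuting pairs in Lemma~\ref{lem:involution} are those of \cite[Lemma~6.2]{MN}, although we verify their key property differently. Our monomial representations are close to the description of the unramified Brauer group of $T$ by central extensions, given by Harpaz, Wei and Wittenberg \cite[\S2.3]{HWW}. The vanishing of a projective character at an element whose lift is conjugate to its negative goes back to Schur \cite{Schur}. Our contribution is to apply this last observation to $\delta$, in Proposition~\ref{prop:trace}.

The groups $A_6$ and $A_7$ are treated in \cite[\S6.3]{MN} case by case, using computer calculations and the corestriction criterion of \cite[Theorem~3]{DP}. Here a few more lines give a formula valid for every $H$.

\begin{theorem}\label{thm:A6A7}
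Let $G\cong A_6$ or $A_7$, and put $m=6/\gcd(6,|H|)$. Then
\[\fK(K/k)=\fF(L/K/k)\times\prod_{p\nmid|H|}\fK(L/k)_{(p)}\qquad\text{and}\qquad\HH^1(k,\Pic\overline X)^\sim\cong\fF_{nr}(L/K/k)\times\Z/m.\]
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} reduces the problem to the study of $\delta$, and Section~\ref{sec:trace} contains the trace argument. In both, $G$ is arbitrary. Theorems~\ref{thm:main} and~\ref{thm:A6A7} are proved in Section~\ref{sec:applications}. Section~\ref{sec:cover}, on which those proofs do not depend, recovers the explicit description of $\fF_{nr}(L/K/k)$ from the same point of view.

\subsection{Notation}
For a finite abelian group $A$, we write $A^\sim=\Hom(A,\Q/\Z)$, and $A_{(p)}$ for the $p$-primary part of $A$. The character lattice of a torus $S$ is $\widehat S$, and $\overline Y$ is the base change of a $k$-variety $Y$ to an algebraic closure. For a set $\cD$ of subgroups of $G$ and a $G$-module $A$, we put
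\[\Sha^q_\cD(G,A)=\Ker\Bigl(\HH^q(G,A)\xrightarrow{\Res}\prod_{D\in\cD}\HH^q(D,A)\Bigr),\]
as in \cite{Oki1}. We need two choices of $\cD$:
\begin{center}
\begin{tabular}{ll}
$\dec$ & the set of decomposition groups in $G$ of the places of $L$,\\
$\cyc$ & the set of cyclic subgroups of $G$.
\end{tabular}
\end{center}
The Chebotarev density theorem gives $\cyc\subset\dec$. Canonical isomorphisms are written as equalities.

\section{Preliminaries on norm one tori}\label{sec:prelim}

The passage from arithmetic to the cohomology of finite groups is provided by two standard results.

\begin{theorem}[Tate; Colliot-Th\'el\`ene and Sansuc]\label{thm:duality}
For a $k$-torus $S$ split by $L$, with smooth compactification $Y$, there are isomorphisms
\[\Sha(S)^\sim=\Sha^2_\dec(G,\widehat S)\qquad\text{and}\qquad\HH^1(k,\Pic\overline Y)=\Sha^2_\cyc(G,\widehat S),\]
both functorial in $S$.
\end{theorem}

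\begin{proof}
The first is \cite[Theorem~6.10]{PR}; it comes from cup product and so is functorial. The second is \cite[Proposition~9.5(ii)]{CTS}; it comes from the connecting map of
\[0\to\widehat S\to\operatorname{Div}_{\overline Y\setminus\overline S}\overline Y\to\Pic\overline Y\to0.\]
A morphism of tori extends to suitable smooth compactifications, and pull-back then gives a morphism between these sequences.
\end{proof}

Write $J=\widehat T$, $J_0=\widehat{T_0}$ and $d=|H|$. The definitions of $T$ and $T_0$ give the exact rows of the commutative diagram
\begin{equation}\label{eq:diagram}
\begin{gathered}
\xymatrix@R=1.6pc{
0\ar[r]&\Z\ar[r]\ar@{=}[d]&\Z[G/H]\ar[r]\ar[d]^{\nu}&J\ar[r]\ar[d]^{\nu}&0\\
0\ar[r]&\Z\ar[r]\ar[d]^{d}&\Z[G]\ar[r]\ar[d]^{\pi}&J_0\ar[r]\ar[d]^{\pi}&0\\
0\ar[r]&\Z\ar[r]&\Z[G/H]\ar[r]&J\ar[r]&0.}
\end{gathered}
\end{equation}
In each row, $1\in\Z$ goes to the sum of the basis elements. The map $\nu(gH)=\sum_{h\in H}gh$ is the one induced on characters by $N_{L/K}$, and $\pi(g)=gH$. Let $\delta\colon\HH^2(G,J)\to\HH^3(G,\Z)$ be the connecting map of the top row. It commutes with restriction to subgroups, so it induces
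\[\delta_\cD\colon\Sha^2_\cD(G,J)\to\Sha^3_\cD(G,\Z).\]
Note that $\Sha^3_\cyc(G,\Z)=\HH^3(G,\Z)$, since $\HH^3(C,\Z)=0$ for $C$ cyclic.

\begin{lemma}\label{lem:delta}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{delta:dual} The maps $\kappa_{L/K}$ and $f_{L/K}$ are dual to $\delta_\dec$ and $\delta_\cyc$, respectively.
\item\label{delta:section} There is a canonical homomorphism $\sigma_\cD\colon\Sha^3_\cD(G,\Z)\to\Sha^2_\cD(G,J)$ such that $\delta_\cD\circ\sigma_\cD$ is multiplication by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Z[G]$ is free over every subgroup of $G$. Hence the connecting map $\delta_0$ of the middle row of \eqref{eq:diagram} identifies $\Sha^2_\cD(G,J_0)$ with $\Sha^3_\cD(G,\Z)$. The upper half of the diagram gives $\delta=\delta_0\circ\nu_*$, so \ref{delta:dual} follows from Theorem~\ref{thm:duality}. The lower half gives $\delta\circ\pi_*=d\,\delta_0$, so \ref{delta:section} holds with $\sigma_\cD=\pi_*\circ\delta_0^{-1}$.
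\end{proof}

\section{Using monomial matrices}\label{sec:trace}

In this section we find a constraint on the image of $\delta_\cD$. We begin by lowering degrees by one. For a $G$-lattice $A$, the module $A\otimes\bbC$ has no higher cohomology, so the exponential sequence $0\to\Z\to\bbC\to\bbC^*\to1$ gives
\[\HH^{q+1}(G,A)=\HH^q(G,A\otimes\bbC^*)\qquad(q\geq1),\]
compatibly with restriction to subgroups. We view $\Delta=\Z[G/H]\otimes\bbC^*$ as the group of invertible diagonal matrices indexed by $G/H$. An element $g\in G$ acts on $\Delta$ by $g(b)=P_gbP_g^{-1}$, where $P_g$ is the permutation matrix of $g$ on $G/H$. Tensoring the top row of \eqref{eq:diagram} with $\bbC^*$ gives
\begin{equation}\label{eq:diagonal}
1\to\bbC^*\to\Delta\to\Delta/\bbC^*\to1,
\end{equation}
with $\bbC^*$ embedded as the scalar matrices. Up to a sign, which plays no role below, $\delta$ is thus the connecting map
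\[\delta\colon\HH^1(G,\Delta/\bbC^*)\to\HH^2(G,\bbC^*).\]

\begin{definition}\label{def:pairing}
Let $\gamma\in\HH^2(G,\bbC^*)$ be the class of a cocycle $c$. For commuting elements $x,h\in G$, set
\[\gamma(x,h)=c(x,h)/c(h,x)\in\bbC^*.\]
\end{definition}

Coboundaries are symmetric on commuting pairs, so $\gamma(x,h)$ does not depend on the choice of $c$. In a central extension of $G$ by $\bbC^*$ with class $\gamma$, any lifts of $x$ and $h$ satisfy $\tilde x\tilde h\tilde x^{-1}=\gamma(x,h)\tilde h$.

\begin{proposition}\label{prop:trace}
Let $\alpha\in\Sha^2_\cyc(G,J)$ and $\gamma=\delta(\alpha)$. Then $\gamma(x,h)=1$ whenever $h\in H$ and $x\in G$ commute.
\end{proposition}

\begin{proof}
Represent $\alpha$ by a $1$-cocycle $g\mapsto a_g\bbC^*$ with $a_g\in\Delta$, and put $M_g=a_gP_g$. The class $\gamma$ is represented by $c(g,g')=a_g\,g(a_{g'})\,a_{gg'}^{-1}$, and $M_gM_{g'}=c(g,g')M_{gg'}$. In particular,
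\begin{equation}\label{eq:conj}
M_xM_hM_x^{-1}=\gamma(x,h)M_h.
\end{equation}
Since $\alpha$ vanishes on $\langle h\rangle$, we have $a_h=\lambda b^{-1}h(b)$ for some $\lambda\in\bbC^*$ and $b\in\Delta$. In other words, $M_h=\lambda b^{-1}P_hb$. The trace of $P_h$ is the number of cosets fixed by $h$, and $H$ is one of them. Hence $\tr M_h\neq0$, and taking traces in \eqref{eq:conj} gives $\gamma(x,h)=1$.
\end{proof}

\section{Applications to alternating and symmetric groups}\label{sec:applications}

In this section $G=A_n$ or $S_n$, with $n\geq4$. We need the following classical facts.

\begin{theorem}[Schur]\label{thm:schur}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{schur:order} The group $\HH^2(G,\bbC^*)$ is cyclic, of order $6$ if $G=A_6$ or $A_7$, and of order $2$ otherwise.
\item\label{schur:cover} There is a central extension $1\to\{\pm1\}\to\widetilde S_n\to S_n\to1$ in which lifts of disjoint transpositions anticommute.
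\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Schur} or \cite[Chapter~2]{HH}. The extension in \ref{schur:cover} can be realised in the Clifford algebra of $\mathbb R^n$, where $(i\ j)$ lifts to $\pm(e_i-e_j)/\sqrt2$ and orthogonal vectors anticommute.
\end{proof}

Let $\varepsilon\in\HH^2(G,\bbC^*)$ be the class obtained by restricting $\widetilde S_n$ to $G$ and embedding $\{\pm1\}$ in $\bbC^*$.

\begin{lemma}\label{lem:involution}
For every involution $h\in G$, there is an $x\in G$ commuting with $h$ such that $\varepsilon(x,h)=-1$. Consequently, $\varepsilon$ is the unique element of order $2$ in $\HH^2(G,\bbC^*)$.
\end{lemma}

\begin{proof}
Number the letters so that $h=t_1\cdots t_r$ with $t_i=(2i-1\ \ 2i)$. If $r=1$, then $G=S_n$ and we take $x=(3\ 4)$.

If $r\geq2$, take $x=(1\ 3)(2\ 4)$. Choose lifts $\tilde x$ of $x$, $u$ of $t_1$ and $w$ of $t_3\cdots t_r$ in $\widetilde S_n$. Then $v=\tilde xu\tilde x^{-1}$ lifts $t_2$, so $uvw$ lifts $h$. Conjugation by $\tilde x$ interchanges $u$ and $v$, because $\tilde x^2$ is central. It fixes $w$, because $x$ is a product of two transpositions, both disjoint from $t_3,\dots,t_r$. Therefore
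\[\tilde x(uvw)\tilde x^{-1}=vuw=-uvw,\]
as required. In particular $\varepsilon\neq0$. Since $2\varepsilon=0$, the last assertion follows from Theorem~\ref{thm:schur}\ref{schur:order}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cD$ be $\dec$ or $\cyc$, so that $\Sha^2_\cD(G,J)\subset\Sha^2_\cyc(G,J)$. The target of $\delta_\cD$ is a subgroup of $\HH^3(G,\Z)=\{0,\varepsilon\}$.

\ref{main:even} If $|H|$ is even, then $H$ contains an involution. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:involution}, $\varepsilon$ is not in the image of $\delta_\cD$, so $\delta_\cD=0$. By Lemma~\ref{lem:delta}\ref{delta:dual}, the maps $\kappa_{L/K}$ and $f_{L/K}$ are zero. Their targets are therefore equal to their cokernels.

\ref{main:odd} If $|H|$ is odd, then $\delta_\cD\circ\sigma_\cD$ is the identity, by Lemma~\ref{lem:delta}\ref{delta:section}. Dually, $\kappa_{L/K}$ and $f_{L/K}$ are injective with canonical retractions. The target of each is therefore the product of its cokernel and its source. The sources are $\fK(L/k)$ and $\HH^3(G,\Z)^\sim=\Z/2$, respectively.
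\end{proof}

\subsection{The groups $A_6$ and $A_7$}
Here the multiplier also has a $3$-primary part, which Proposition~\ref{prop:trace} controls in the same way.

\begin{proof}[Proof of Theorem~\ref{thm:A6A7}]
Let $\cD$ be $\dec$ or $\cyc$, and let $p$ be a prime. If $p\nmid d=|H|$, then $d^{-1}\sigma_\cD$ is a section of $\delta_\cD$ on $p$-primary parts.

If $p\mid d$, we claim that the image of $\delta_\cD$ has no element of order $p$. As $\HH^3(G,\Z)\cong\Z/6$, we may assume that $p\leq3$. For $p=2$, the claim follows from Proposition~\ref{prop:trace} and Lemma~\ref{lem:involution}, as before. For $p=3$, take $h\in H$ of order $3$ and a Sylow $3$-subgroup $Q=\langle h\rangle\times\langle x\rangle\cong C_3\times C_3$ of $G$ containing it. Any $\gamma$ in the image of $\delta_\cD$ satisfies $\gamma(x,h)=1$. The central extension of $Q$ by $\bbC^*$ defined by $\gamma$ is thus abelian, and it splits because $\bbC^*$ is divisible. Restriction to $Q$ is injective on $3$-primary parts, so $\gamma$ cannot have order $3$.

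By Lemma~\ref{lem:delta}\ref{delta:dual}, the $p$-primary parts of $\kappa_{L/K}$ and $f_{L/K}$ are split injective for $p\nmid d$ and zero for $p\mid d$. Both formulae follow on taking the product over $p$.
\end{proof}

\section{Computing the unramified cover}\label{sec:cover}

To apply Theorems~\ref{thm:main} and~\ref{thm:A6A7}, one uses the formula for $\fF_{nr}(L/K/k)$ in \cite[Theorem~1.1]{MN}. We include a direct proof, in which $G$ is again arbitrary. The criterion on characters at its centre is also found in \cite[Corollary~2.4]{HWW} and, in dual form, in \cite[Theorem~2]{DP}.

The \emph{focal subgroup} $\Phi^G(H)$ is generated by the elements $h_1^{-1}h_2$, where $h_1,h_2\in H$ are conjugate in $G$. It lies between $[H,H]$ and $H\cap[G,G]$.

\begin{theorem}[Macedo and Newton]\label{thm:focal}
We have $\fF_{nr}(L/K/k)=(H\cap[G,G])/\Phi^G(H)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:delta}\ref{delta:dual}, the left-hand side is dual to $\Ker\delta_\cyc$. Shapiro's lemma gives $\HH^1(G,\Delta)=\Hom(H,\bbC^*)$, so \eqref{eq:diagonal} yields an exact sequence
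\[\Hom(G,\bbC^*)\xrightarrow{\Res}\Hom(H,\bbC^*)\xrightarrow{\chi\mapsto\alpha_\chi}\Ker\delta\to0.\]
Let $C\leq G$. Applying Shapiro's lemma to each $C$-orbit on $G/H$, we see that $\alpha_\chi$ vanishes on $C$ if and only if some $\psi\in\Hom(C,\bbC^*)$ satisfies
\begin{equation}\label{eq:psi}
\psi(g)=\chi(x^{-1}gx)\qquad\text{for all }x\in G\text{ and }g\in C\cap xHx^{-1}.
\end{equation}
If such a $\psi$ exists for every cyclic $C$, then $\chi$ takes equal values on $G$-conjugate elements of $H$. That is, $\chi$ is trivial on $\Phi^G(H)$.

Conversely, suppose that $\chi$ is trivial on $\Phi^G(H)$, and let $C$ be cyclic. To show that $\alpha_\chi$ vanishes on $C$, we may pass to Sylow subgroups and assume that $C$ has prime power order. The subgroups $C\cap xHx^{-1}$ then form a chain. Let $C\cap yHy^{-1}$ be the largest, and extend its character $g\mapsto\chi(y^{-1}gy)$ to a character $\psi$ of $C$. For $g\in C\cap xHx^{-1}$, the elements $x^{-1}gx$ and $y^{-1}gy$ lie in $H$ and are conjugate in $G$, so \eqref{eq:psi} holds.

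Thus $\Ker\delta_\cyc$ is the cokernel of $\Hom(G,\bbC^*)\to\Hom(H/\Phi^G(H),\bbC^*)$. Its dual is the kernel of $H/\Phi^G(H)\to G/[G,G]$, as claimed.
\end{proof}

\begin{example}
Let $G=A_6$ or $A_7$, and let $H$ be generated by $h=(1\ 2\ 3\ 4)(5\ 6)$. The only distinct elements of $H$ that are conjugate in $G$ are $h$ and $h^{-1}$, so $\Phi^G(H)=\langle h^2\rangle$. As $G$ is perfect, Theorem~\ref{thm:focal} gives $\fF_{nr}(L/K/k)=\Z/2$. Theorem~\ref{thm:A6A7} then gives $\HH^1(k,\Pic\overline X)\cong\Z/6$, which is the value found by computer in \cite[Tables~5 and~6]{MN}.
\end{example}

\end{document}
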